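\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\AP}{$\mathbf{(AP)_b}$}
\newcommand{\CC}{$\mathbf{(C)}$}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The Ambrosetti-Prodi fold for non-selfadjoint\\
elliptic operators: a proof by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sirakov, Tomei and Zaccur proved that an elliptic operator in non-divergence form,
perturbed by a convex function whose slopes cross the principal eigenvalue, is a global
fold. We give a short proof of their theorem. When functions are measured by the
oscillation of their quotient by the principal eigenfunction, the Lyapunov-Schmidt
equation becomes a contraction. The same inequality shows that the fibers are pointwise
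ordered, and the fold then follows from one application of Hopf's lemma.
\end{abstract}

\section{Introduction}

This note concerns the Dirichlet problem
\[
-Lu=f(u)+g\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\]
where $\Omega\subset\RR^n$ is a bounded $C^{1,1}$ domain, $L$ is an elliptic operator in
non-divergence form, and $f$ is a convex function whose slopes cross the principal
eigenvalue of $-L$. Such problems go back to Ambrosetti and Prodi \cite{AP}.

For self-adjoint $L$ there is a short route to the exact number of solutions. The spectral
gap turns the equation into a contraction on the orthogonal complement of the first
eigenfunction $\phi_1$, and a scalar equation remains. Sirakov, Tomei and Zaccur \cite{STZ}
obtained the same description of the solutions without self-adjointness, by a considerably
longer argument. We show that the short route is still open, once the $L^2$ norm is
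replaced by the oscillation of $u/\phi_1$.\medskip

The setting is that of \cite{STZ}. For $n\le p<\infty$ let
$X=W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega)$ and $Y=L^p(\Omega)$, and define $F:X\to Y$ by
\[
F(u)=-Lu-f(u),\qquad Lu=\mathrm{tr}(AD^2u)+\mathbf b\cdot\nabla u+cu .
\]
Here $A\in C(\overline\Omega)$ is symmetric with eigenvalues in $[\lambda,\Lambda]$,
$\lambda>0$, and $|\mathbf b|,|c|\le\Lambda$. Let $\lambda_1$ be the principal eigenvalue
of $-L$ and $\phi_1>0$ its eigenfunction. A constant is called \emph{universal} if it
depends only on $n,\lambda,\Lambda,\Omega$ and a modulus of continuity of $A$.

Moving a linear term from $f$ to $L$ does not affect $F$. As in \cite{STZ}, we suppose this
has been done so that the lower bound for the slopes of $f$ is $0$. The hypotheses then
read as follows.\smallskip

\noindent\AP\quad For $r<s$ we have $0\le f(s)-f(r)\le b(s-r)$, and
\[
\tilde a:=\lim_{s\to-\infty}\frac{f(s)}{s}\ <\ \lambda_1\ <\
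\tilde b:=\lim_{s\to+\infty}\frac{f(s)}{s}.
\]

\noindent\CC\quad $f$ is convex, and $f(s)-\lambda_1s$ is not constant on any interval
$(0,\varepsilon)$ or $(-\varepsilon,0)$.\smallskip

\noindent In particular $\lambda_1>0$. In \cite{STZ} it is assumed that $0<\lambda_1<b$ and
$f(s)\ge\max\{bs,0\}-M$. This is a special case, in which $\tilde a=0$ and $\tilde b=b$.

\begin{theorem}\label{main}
There is a universal $\rho>0$ such that $F$ is a global fold whenever $f$ satisfies \CC\ and
\AP\ with $b<B:=\lambda_1+\rho$. More precisely, let $Z\subset Y$ be any closed hyperplane
with $\phi_1\notin Z$, and let $W=L^{-1}(Z)$. Then $X=W\oplus\RR\phi_1$,
$Y=Z\oplus\RR\phi_1$, the map $-L:W\to Z$ is an isomorphism, and there are homeomorphisms
$\Phi_1:X\to X$, $\Phi_2:Y\to Y$ with
\begin{equation}\label{normal}
(\Phi_2\circ F\circ\Phi_1)(w+t\phi_1)=-Lw-|t|\phi_1,\qquad w\in W,\ t\in\RR .
\end{equation}
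The maps $\Phi_1^{-1}$, $\Phi_2$, $\Phi_2^{-1}$ are Lipschitz, $\Phi_2$ takes each line
$z+\RR\phi_1$ onto itself, and for each $w\in W$, in the norm of $X$,
\begin{equation}\label{asym}
\lim_{t\to-\infty}\frac{\Phi_1(w+t\phi_1)}{t}=\frac{\phi_1}{\lambda_1-\tilde a},\qquad
\lim_{t\to+\infty}\frac{\Phi_1(w+t\phi_1)}{t}=\frac{\phi_1}{\tilde b-\lambda_1}.
\end{equation}
\end{theorem}

Thus for each $z\in Z$ there is a number $m(z)$ such that $F(u)=z+s\phi_1$ has exactly two
solutions if $s<m(z)$, one if $s=m(z)$, and none if $s>m(z)$. The hyperplanes of \cite{STZ}
arise when $Z$ is the annihilator of the adjoint principal eigenfunction. There the
universality of the constants is obtained for $p>n$; here $B$ does not depend on $p$.

One point in the statement of \cite{STZ} needs care: $\Phi_1$ and $\Phi_2$ are described, in
a parenthesis, as bi-Lipschitz. What is proved there, and in Theorem \ref{LS} below, is that
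the Lyapunov-Schmidt coordinates are bi-Lipschitz. We prove three of the four Lipschitz
bounds for $\Phi_1^{\pm1},\Phi_2^{\pm1}$. The four cannot hold together in general, as an
example at the end of the paper shows.\medskip

Let us compare with earlier proofs. For the Laplacian, the reduction to a scalar height
function along curves, called fibers, is due to Berger and Podolak \cite{BP}; see \cite{TZ}
for Lipschitz $f$. We keep this plan, as does \cite{STZ}. In \cite{STZ} the fibers come from
a coercivity estimate, based on the adjoint eigenfunction and on the quantitative dependence
of $\lambda_1$ on the domain, followed by Fredholm theory and a smoothing of $f$. A
topological classification of proper maps then gives the fold.

Calanchi, Tomei and Zaccur \cite{CTZ} use the contraction principle for non-selfadjoint
positive operators, but require the Jacobian of the nonlinearity to be close to the principal
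eigenvalue. For $f$, this amounts to restricting the slopes from below as well as from above.
Calanchi and Tomei \cite{CT} recover the result of \cite{STZ} for strictly convex $f$ from an
abstract theorem. Its proof uses Krein-Rutman theory, compactness in the weak operator
topology, invariance of domain and the Banach-Mazur theorem. Recently Pasinato and Sirakov
\cite{PS} extended the exact count of solutions to Hamilton-Jacobi-Bellman operators, for
$p>n$, by a priori bounds and degree theory.\medskip

Our proof uses standard linear theory and Banach's fixed point theorem. It rests on two
facts. The resolvent of $L$, normalized to fix $\phi_1$, strictly reduces the oscillation of
$v/\phi_1$. And if $v$ \emph{vanishes somewhere}, multiplying it by a function with values in
$[0,1]$ cannot increase this oscillation, however small those values are. So we parametrize
the fibers by the value of $u$ at one point, which makes the differences in the fixed point
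argument vanish at that point. This is done in Section \ref{sec2}. In Section \ref{sec3} we
show that heights are unimodal and write down $\Phi_1,\Phi_2$ explicitly.

The first fact is an instance of a classical principle of Doeblin, Dobrushin, Birkhoff and
E.~Hopf (see \cite{H}, \cite{GQ}). We prove it by the dichotomy familiar from H\"older
estimates; the step from a gradient bound to a uniform Hopf bound also appears in \cite{PS}.
The touching argument in Section \ref{sec3} is a form of the classical sweeping method, and
its equality case is treated as in \cite{STZ}. What we add is the combination of the two
facts, and its use both to construct and to order the fibers.

\section{A global Lyapunov-Schmidt decomposition}\label{sec2}

Throughout this section $f$ satisfies \AP. Convexity is not used. The letter $C$ denotes
constants which may depend on all the data.

\subsection{Preliminaries from the linear theory}

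Let $d(x)=\mathrm{dist}(x,\partial\Omega)$, and recall that $X$ embeds in
$C(\overline\Omega)$. We use the following standard results (for $n=p=1$ they are elementary
facts on ordinary differential equations).

\begin{itemize}
\item[(L1)] Since $c\le\Lambda$, the operator $\Lambda-L$ satisfies the comparison principle
for $W^{2,n}$ functions in every subdomain, and $\Lambda-L:X\to Y$ is an isomorphism. Its
inverse $K$ preserves nonnegativity and maps $L^\infty(\Omega)$ boundedly into
$C^1(\overline\Omega)$. If $u\in X$ and $Lu$ is bounded, then
$\|\nabla u\|_\infty\le C_0(\|u\|_\infty+\|Lu\|_\infty)$ with $C_0$ universal. (See
\cite[Theorems 9.1, 9.13, 9.15]{GT}; the $C^1$ bounds are the $W^{2,2n}$ estimates.)

\item[(L2)] The number $\lambda_1$ is the only eigenvalue of $-L$ with a positive
eigenfunction in $X$, and it has a universal upper bound. If $\lambda_1>0$, then $L:X\to Y$
is an isomorphism. (See \cite[Lemma 1.1, Theorems 1.2, 2.1, 2.3]{BNV}, together with (L1).)
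\end{itemize}

We also need Hopf's lemma with control of the constant. Its usual proof provides this.

\begin{lemma}\label{hopf}
For each $r>0$ there is $\kappa=\kappa(r,n,\lambda,\Lambda,\Omega)>0$ with the following
property. If $u\in X$, $(\Lambda-L)u\ge0$, and $u\ge1$ on a ball of radius $r$ contained in
$\Omega$, then $u\ge\kappa d$ in $\Omega$.
\end{lemma}

\begin{proof}
Since $\Omega$ is $C^{1,1}$, we can fix $R\in(0,r]$ such that $D=\{x\in\Omega:d(x)\ge R\}$ is
connected and, for each $x\in\Omega$, some $\xi\in D$ satisfies $R-|x-\xi|=\min\{d(x),R\}$.
For $\xi\in D$ let $i(\xi)=\inf_{B_{R/2}(\xi)}u\ge0$. If $\gamma=\gamma(R,n,\lambda,\Lambda)$
is large, Hopf's barrier $\psi=e^{-\gamma|x-\xi|^2}-e^{-\gamma R^2}$ satisfies
$(\Lambda-L)\psi\le0$ for $R/2<|x-\xi|<R$. By comparison, with
$\kappa_0=\gamma Re^{-\gamma R^2}$,
\[
u(x)\ge i(\xi)\psi(x)\ge\kappa_0\,i(\xi)\,(R-|x-\xi|)\qquad\mbox{in }B_R(\xi).
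\]
In particular $i(\xi')\ge\kappa_0R\,i(\xi)/4$ when $|\xi-\xi'|\le R/4$. Any two points of $D$
are joined in $D$ by a bounded number of such steps, and $i\ge1$ at the center of the given
ball. So $i\ge\kappa_1>0$ on $D$, and the display gives $u\ge\kappa_0\kappa_1\min\{d,R\}$.
\end{proof}

Normalize $\phi_1$ and choose $x_0\in\Omega$ so that $\phi_1(x_0)=\max\phi_1=1$. Put
\[
\mu=\lambda_1+\Lambda,\qquad N(s)=f(s)+\Lambda s,\qquad\mbox{so that}\qquad
\mu K\phi_1=\phi_1,\quad F(u)=(\Lambda-L)u-N(u).
\]
By (L1) and Lemma \ref{hopf}, $\phi_1$ is comparable to $d$. Hence
\begin{align}
&|Kg|\le C\|g\|_\infty\,\phi_1\quad\mbox{for all }g\in L^\infty(\Omega),\label{upper}\\
&v\in X,\ (\Lambda-L)v\ge0,\ v\not\equiv0\quad\Longrightarrow\quad
v\ge\varepsilon\phi_1\ \mbox{ for some }\varepsilon>0.\label{lower}
\end{align}

\subsection{The decomposition}

Let $P:Y\to Z$ be the projection along $\phi_1$.

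\begin{theorem}\label{LS}
There is a universal $\rho>0$ such that, if $b<\lambda_1+\rho$, the map
\[
\Psi:X\to Z\times\RR,\qquad \Psi(u)=\big(PF(u),\,u(x_0)\big),
\]
is a bi-Lipschitz homeomorphism.
\end{theorem}

Let $E$ be the space of continuous functions $v$ on $\Omega$ for which $v/\phi_1$ is
bounded, and set
\[
[v]=\sup_\Omega\frac{v}{\phi_1}-\inf_\Omega\frac{v}{\phi_1}.
\]
This seminorm vanishes exactly on $\RR\phi_1$. On $E_0=\{v\in E:v(x_0)=0\}$ we have
$|v|\le[v]\phi_1$, so $(E_0,[\,\cdot\,])$ is a Banach space. Everything in this section
follows from the next inequality, which is proved in Section \ref{secproof}.

\begin{prop}\label{key}
There is a universal $\rho>0$ such that, if $b<\lambda_1+\rho$, then for some $\theta<1$
\[
[KN(u)-KN(\tilde u)]\le\theta\,[u-\tilde u]
\]
whenever $u,\tilde u$ are bounded and continuous, $u-\tilde u\in E$, and $u=\tilde u$ at some
point of $\Omega$.
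\end{prop}

\begin{proof}[Proof of Theorem \ref{LS}]
The map $\Psi$ is Lipschitz because $F$ is. Let $Qv=v-v(x_0)\phi_1$, a projection with kernel
$\RR\phi_1$. Since $K$ maps $\RR\phi_1$ onto itself, $PF(u)=z$ means that
$Q(u-KN(u)-Kz)=0$. So $\Psi(u)=(z,t)$ is equivalent to
\begin{equation}\label{fix}
u=y+QKN(u),\qquad\mbox{where }\ y=t\phi_1+QKz\in X .
\end{equation}
By \eqref{upper}, $QK$ maps bounded functions into $E_0\cap X$. Thus the solutions $u\in X$
of \eqref{fix} are exactly the functions $y+v$, where $v$ is a fixed point of
\[
\Gamma_y:E_0\to E_0,\qquad \Gamma_y(v)=QKN(y+v).
\]
Elements of $E_0$ agree at $x_0$, and $Q$ does not change $[\,\cdot\,]$. By Proposition
\ref{key}, $\Gamma_y$ is a contraction with constant $\theta$. It has a unique fixed point
$v_y$, and so $\Psi$ is bijective.

Now let $\tilde y$ and $\tilde u$ correspond to $(\tilde z,\tilde t)$. By \eqref{upper},
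\[
[v_y-v_{\tilde y}]\le[\Gamma_y(v_y)-\Gamma_y(v_{\tilde y})]
+[\Gamma_y(v_{\tilde y})-\Gamma_{\tilde y}(v_{\tilde y})]
\le\theta[v_y-v_{\tilde y}]+C\|y-\tilde y\|_\infty .
\]
Hence $\|u-\tilde u\|_\infty\le C\|y-\tilde y\|_\infty$. Inserting this in the right-hand
side of \eqref{fix} gives
$\|u-\tilde u\|_X\le C\|y-\tilde y\|_X\le C(\|z-\tilde z\|_Y+|t-\tilde t|)$.
\end{proof}

\subsection{Fibers and heights}

Suppose $b<\lambda_1+\rho$. Define the \emph{fibers} $t\mapsto u(z,t)$ and the \emph{height}
$h$ by
\[
u(z,t)=\Psi^{-1}(z,t),\qquad F(u(z,t))=z+h(z,t)\phi_1 .
\]
By Theorem \ref{LS}, $h$ is Lipschitz on $Z\times\RR$.

\begin{prop}\label{order}
If $t>\tilde t$, then $v=u(z,t)-u(z,\tilde t)$ belongs to $E$ and is positive in $\Omega$.
\end{prop}

\begin{proof}
Write $u,\tilde u$ for the two points. By \eqref{fix},
$v=(t-\tilde t)\phi_1+Q(KN(u)-KN(\tilde u))\in E$. If $v$ had a zero in $\Omega$, Proposition
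\ref{key} would give $[v]\le\theta[v]$. Then $v$ would be a multiple of $\phi_1$ with a zero,
hence $v\equiv0$. But $v(x_0)=t-\tilde t>0$. So $v$ has no zero, and $v>0$ because $\Omega$
is connected.
\end{proof}

\begin{prop}\label{infty}
For each $z\in Z$ we have $u(z,t)/t\to\phi_1$ in $X$ as $|t|\to\infty$, and
\[
\lim_{t\to-\infty}\frac{h(z,t)}{t}=\lambda_1-\tilde a>0,\qquad
\lim_{t\to+\infty}\frac{h(z,t)}{t}=\lambda_1-\tilde b<0 .
\]
\end{prop}

\begin{proof}
Let $t\to+\infty$. By dominated convergence, $F(t\phi_1)=(\lambda_1-\tilde b)t\phi_1+o(t)$ in
$Y$, so $\Psi(t\phi_1)=(z,t)+o(t)$. Since $\Psi^{-1}$ is Lipschitz, $u(z,t)=t\phi_1+o(t)$ in
$X$. Since $F$ is Lipschitz, $z+h(z,t)\phi_1=F(t\phi_1)+o(t)$, which gives the second limit.
For $t\to-\infty$, replace $\tilde b$ by $\tilde a$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{secproof}

We claim that there is a universal $\delta\in(0,1)$ such that, for measurable $g$ and real
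$\alpha\le\beta$,
\begin{equation}\label{osc}
\alpha\phi_1\le g\le\beta\phi_1\quad\Longrightarrow\quad
[\mu Kg]\le(1-\delta)(\beta-\alpha).
\end{equation}
Since $\mu K\phi_1=\phi_1$, we may take $\alpha=0$, $\beta=1$. The functions $\omega=\mu Kg$
and $\phi_1-\omega=\mu K(\phi_1-g)$ are nonnegative, and their sum at $x_0$ is $1$. Replacing
$g$ by $\phi_1-g$ if necessary, we may assume $\omega(x_0)\ge1/2$.

Both $\omega$ and $\phi_1$ take values in $[0,1]$, and $|L\omega|,|L\phi_1|\le\mu$. By (L1)
and (L2), their gradients are bounded by a universal $C_1$. So $\phi_1\le C_1d$, and the ball
of radius $r=1/(4C_1)$ about $x_0$ lies in $\Omega$, with $\omega\ge1/4$ on it. Lemma
\ref{hopf}, applied to $4\omega$, gives
\[
\phi_1\ \ge\ \omega\ \ge\ \frac{\kappa}{4}\,d\ \ge\ \frac{\kappa}{4C_1}\,\phi_1 .
\]
This proves \eqref{osc} with $\delta=\min\{1/2,\kappa/(4C_1)\}$.

Set $\rho=\delta\Lambda$. If $b<\lambda_1+\rho$, then $b+\Lambda<(1+\delta)\mu$, so
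\[
\theta:=(1-\delta)\frac{b+\Lambda}{\mu}<1 .
\]
Let $\alpha$ and $\beta$ be the infimum and supremum of $(u-\tilde u)/\phi_1$. Since
$u-\tilde u$ has a zero, $\alpha\le0\le\beta$. At each point, $N(u)-N(\tilde u)$ lies between
$0$ and $(b+\Lambda)(u-\tilde u)$. Therefore
\[
(b+\Lambda)\alpha\,\phi_1\le N(u)-N(\tilde u)\le(b+\Lambda)\beta\,\phi_1 ,
\]
and \eqref{osc} gives $[KN(u)-KN(\tilde u)]\le\theta(\beta-\alpha)=\theta[u-\tilde u]$.
\qed

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $\rho$ be the constant of Proposition \ref{key}, and let $f$ satisfy the hypotheses of
Theorem \ref{main}.

\begin{prop}\label{unimodal}
If $t_1<t_2<t_3$, then $h(z,t_2)>\min\{h(z,t_1),h(z,t_3)\}$.
\end{prop}

\begin{proof}
Write $u_i=u(z,t_i)$, $h_i=h(z,t_i)$, and suppose $h_2\le\min\{h_1,h_3\}$. By Proposition
\ref{order}, $u_1<u_2<u_3$ in $\Omega$. Set
\[
\alpha=\sup_\Omega\frac{u_2-u_1}{u_3-u_1}\in(0,1],\qquad
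v=(1-\alpha)u_1+\alpha u_3-u_2\ge0 .
\]
Then
\begin{equation}\label{touch}
(\Lambda-L)v=\big\{(1-\alpha)N(u_1)+\alpha N(u_3)-N(u_2)\big\}
+\big\{(1-\alpha)h_1+\alpha h_3-h_2\big\}\phi_1 .
\end{equation}
Since $N$ is convex and increasing, the first brace is at least $N(u_2+v)-N(u_2)\ge0$. The
second is nonnegative by assumption. If $v\not\equiv0$, then \eqref{lower} and $u_3-u_1\in E$
give $v\ge\varepsilon(u_3-u_1)$ for some $\varepsilon>0$, against the definition of $\alpha$.
So $v\equiv0$. Hence $\alpha<1$, and both braces in \eqref{touch} vanish.

The vanishing of the second brace gives $h_1=h_2=h_3$. By the vanishing of the first and
convexity, $f$ is affine on each interval $(u_1(x),u_3(x))$, $x\in\Omega$. Each of these
intervals meets the connected set $u_2(\Omega)$, and together they cover it. So their union
is an open interval $I$, and $0\in\overline I$ by the boundary condition. Being locally affine
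on $I$, the function $f$ is affine on $\overline I$, say with slope $\nu$. Now
$F(u_3)=F(u_1)$ reads $-L(u_3-u_1)=\nu(u_3-u_1)$, so $\nu=\lambda_1$ by (L2). This
contradicts \CC.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (L2), $L:X\to Y$ is an isomorphism, and it maps $\RR\phi_1$ onto itself. So
$X=W\oplus\RR\phi_1$, and $J(w+r\phi_1)=(-Lw,r)$ is a linear isomorphism from $X$ to
$Z\times\RR$.

By Proposition \ref{infty}, $h(z,t)\to-\infty$ as $|t|\to\infty$. So $h(z,\cdot)$ attains its
maximum $m(z)$ at some point $\tau(z)$. By Proposition \ref{unimodal} and continuity, it is
strictly increasing up to $\tau(z)$ and strictly decreasing afterwards. Define
\[
\sigma(z,t)=\max_{s\ge0}h(z,t-s)-\max_{s\ge0}h(z,t+s)=
\begin{cases}
h(z,t)-m(z), & t\le\tau(z),\\
m(z)-h(z,t), & t\ge\tau(z).
\end{cases}
\]
A finite supremum of uniformly Lipschitz functions is Lipschitz. So $m$ is Lipschitz, and by
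the first expression so is $\sigma$. By the second, $\sigma(z,\cdot)$ is an increasing
bijection of $\RR$ and $h-m=-|\sigma|$.

Thus $S(z,t)=(z,\sigma(z,t))$ is a Lipschitz bijection of $Z\times\RR$. Its inverse is
continuous: if $\sigma(z_0,t_0)=r_0$ and $\varepsilon>0$, the strict inequalities
$\sigma(z,t_0-\varepsilon)<r<\sigma(z,t_0+\varepsilon)$ hold at $(z,r)=(z_0,r_0)$, hence
nearby. Set
\[
\Phi_1=\Psi^{-1}\circ S^{-1}\circ J,\qquad \Phi_2(z+s\phi_1)=z+(s-m(z))\phi_1 .
\]
These are homeomorphisms, $\Phi_1^{-1}$ and $\Phi_2^{\pm1}$ are Lipschitz, and $\Phi_2$
translates each line $z+\RR\phi_1$ along itself. We have $\Phi_1(w+r\phi_1)=u(z,t)$, where
$z=-Lw$ and $\sigma(z,t)=r$. Therefore
\[
(\Phi_2\circ F\circ\Phi_1)(w+r\phi_1)=z+(h(z,t)-m(z))\phi_1=-Lw-|r|\phi_1,
\]
which is \eqref{normal}. Finally, fix $w$. As $r\to\pm\infty$ we have $t\to\pm\infty$. By
Proposition \ref{infty}, $u(z,t)/t\to\phi_1$, while $r/t=\sigma(z,t)/t$ tends to
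$\lambda_1-\tilde a$ at $-\infty$ and to $\tilde b-\lambda_1$ at $+\infty$. This gives
\eqref{asym}.
\end{proof}

We close with the example announced in the introduction. For $\lambda_1<b<B$ take
\[
f(s)=b\log\Big(1+\frac{\lambda_1}{b-\lambda_1}\,e^s\Big).
\]
This function satisfies our hypotheses and those of \cite{STZ}. Since $f'(0)=\lambda_1$, we
have $F(t\phi_1)=F(0)+O(t^2)$ as $t\to0$. Suppose \eqref{normal} held with bi-Lipschitz maps
$\Phi_1,\Phi_2$. The right-hand side of \eqref{normal} agrees with a linear isomorphism on
each of the two closed half-spaces bounded by $W$. So $\|u-\tilde u\|_X\le
C\|F(u)-F(\tilde u)\|_Y$ whenever $\Phi_1^{-1}(u)$ and $\Phi_1^{-1}(\tilde u)$ lie in the
same one. This applies to two of the three points $0$, $t\phi_1$, $-t\phi_1$, and gives
$|t|\le Ct^2$ for all small $t$, which is absurd.

\begin{thebibliography}{99}

\bibitem{AP} A. Ambrosetti, G. Prodi, On the inversion of some differentiable mappings with
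singularities between Banach spaces, Ann. Mat. Pura Appl. 93 (1972), 231--246.

\bibitem{BNV} H. Berestycki, L. Nirenberg, S.R.S. Varadhan, The principal eigenvalue and
maximum principle for second-order elliptic operators in general domains, Comm. Pure Appl.
Math. 47 (1994), 47--92.

\bibitem{BP} M.S. Berger, E. Podolak, On the solutions of a nonlinear Dirichlet problem,
Indiana Univ. Math. J. 24 (1975), 837--846.

\bibitem{CT} M. Calanchi, C. Tomei, Positive eigenvectors and simple nonlinear maps,
J. Funct. Anal. 280 (2021); arXiv:2311.18596.

\bibitem{CTZ} M. Calanchi, C. Tomei, A. Zaccur, Global folds between Banach spaces as
perturbations, arXiv:1701.07350.

\bibitem{GQ} S. Gaubert, Z. Qu, Dobrushin's ergodicity coefficient for Markov operators on
cones, Integral Equations Operator Theory 81 (2015), 127--150.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, Elliptic Partial Differential Equations of Second
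Order, 2nd ed., Springer, 1983.

\bibitem{H} E. Hopf, An inequality for positive linear integral operators, J. Math. Mech. 12
(1963), 683--692.

\bibitem{PS} M.L. Pasinato, B. Sirakov, A priori estimates and exact solvability for
non-coercive stochastic control equations, arXiv:2601.13444.

\bibitem{STZ} B. Sirakov, C. Tomei, A. Zaccur, Results of Ambrosetti-Prodi type for
non-selfadjoint elliptic operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018),
1757--1772. Our comments refer to the preprint version, arXiv:1701.05575.

\bibitem{TZ} C. Tomei, A. Zaccur, Geometric aspects of Ambrosetti-Prodi operators with
Lipschitz nonlinearities, arXiv:1506.05087.

\end{thebibliography}

\end{document}
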